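\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\newtheorem*{definition}{Definition}

\title{Identification and rate-optimal inference for random coefficient regression without tail restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With bounded regressors, the coefficient distribution in the linear random coefficient model is usually recovered after heavy tails have been excluded by assumption. We study the model in any dimension with all probability distributions admitted. For coefficients with regular tails we find a necessary and sufficient condition for identification: the error must have lighter tails than the Cauchy law, and a Krein-type integral of the combined tails of error and slope must diverge. For instance, lognormal slopes are identified under normal errors, while under Student errors not even their sign is. We then construct a confidence set which has finite-sample coverage for every distribution and every design. For bounded slopes we determine the optimal order of its diameter as a function of the error tail. Under normal errors this order is $\log\log n/\log n$, the minimax rate of estimation with a known support bound. Under errors with polynomial tails it is $1/\log\log n$, and no uniformly valid confidence set does better.
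\end{abstract}

\section{Introduction}

Let $(X_j,Y_j)$, $j=1,\ldots,n$, be independent copies of a pair $(X,Y)$ which follows the linear random coefficient model
\begin{equation}\label{eq:model}
Y = A + B^\top X .
\end{equation}
The intercept or error $A$ and the slopes $B=(B^{(1)},\ldots,B^{(p)})$ are unobserved, and $(A,B)$ is independent of the regressor $X\in\R^p$. We ask what the data reveal about the law $\mu$ of $(A,B)$ when $X$ is bounded and nothing is known about $\mu$ in advance.

The nonparametric study of \eqref{eq:model} goes back to \cite{BH92,BM94,BFH96}. Polynomial rates for the density of $\mu$ are obtained in \cite{HKM10} for very heavy tailed regressors, and Holzmann and Meister \cite{HM20} determine how the optimal rate deteriorates as a polynomial design tail becomes lighter. Tests for qualitative features are developed in \cite{DEPS19}, and a sliced Wasserstein estimator in \cite{LYH25}.

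Regressors in applications are typically bounded, and then even identification depends on the tails of $\mu$. Masten \cite[Lemma 2]{M18} proves identification when the joint law $\mu$ is determined by its moments, and discusses the necessity of this requirement. Related forms of the Cram\'er--Wold theorem are given in \cite{BMR97,CFR07}. Gaillac and Gautier \cite{GG21} leave the intercept unrestricted, but compare $\mu$ only with laws whose slopes lie in a prescribed quasi-analytic class. The rates of estimation in \cite{GG22} require a prior restriction on the tails of the slopes. Cholaquidis \cite{C26} obtains the minimax Wasserstein rate $1/\log n$ when all coefficients lie in a known ball. Such restrictions concern unobserved variables, and they have real content: a constant slope with a Cauchy error generates exactly the same data as a suitable heterogeneous population.

We drop these restrictions and work with the following designs.

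\begin{ass}[Design]\label{ass:design}
For some constants $M\geq1$ and $c_X>0$ we have $X\in[-M,M]^p$ almost surely, and $\Pb(X\in H)\geq c_X\vol(H)$ for every box $H\subseteq[-1,1]^p$.
\end{ass}

Every bounded regressor whose density is bounded away from zero on some open set takes this form after an affine change of variables. The error $A$ is then the response at an interior design point.

Our first aim is to decide which laws are identified among \emph{all} laws. We show that moment-determinate slopes and an error with $1+\epsilon$ moments suffice, under arbitrary dependence. For coefficients with regular tails we give a necessary and sufficient condition. Our second aim is inference. We construct a confidence set which is valid for all $\mu$ and shrinks to $\mu$ whenever $\mu$ is identified. If the slopes happen to be bounded and $\Pb(|A|>e^{\ell(u)})\leq e^{-u}$, its diameter for the slope distribution is of order at most $1/k_n$, where
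\begin{equation}\label{eq:kn}
k_n=\int_1^{\log n}\frac{\di u}{\ell(u)} ,
\end{equation}
and we prove a matching lower bound. Thus the error tail governs the rate here, much as the design tail does in \cite{HM20}. We are not aware of an earlier criterion of this kind, nor of earlier rates for confidence sets in the unrestricted model.

The usual argument by analytic continuation is not available, since the characteristic function of a competing law need not be smooth. We use the positivity of the competitor instead, and recover its moments two at a time. The counterexamples and the lower bound come from one construction. It is a chain of perturbations on increasing scales, each invisible in the data, in which every member covers the negative part of its predecessor.

Section \ref{sec:ident} treats identification, and Section \ref{sec:est} defines the estimator and the confidence set. Upper and lower bounds follow in Section \ref{sec:bounds}. Section \ref{sec:adapt} compares them with the case of a known support bound. All proofs are in Section \ref{sec:proofs}.

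For a finite signed measure $\sigma$ on $\R^{1+p}$ we write $\hat\sigma(t,s)=\int e^{\ii(ta+s^\top b)}\di\sigma(a,b)$. Its images under $(a,b)\mapsto b$ and $(a,b)\mapsto a+b^\top x$ are denoted by $\sigma_B$ and $\sigma^x$. Thus $\mu^x$ is the law of $Y$ given $X=x$, and $\sigma^x$ has the Fourier transform $t\mapsto\hat\sigma(t,tx)$. The bounded Lipschitz distance $d(\nu,\mu)$ is the supremum of $\int g\di(\nu-\mu)$ over all $1$-Lipschitz functions with $|g|\leq1$. The positive constants $c,C$ may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

\section{Identification}\label{sec:ident}

Two laws $\mu,\nu$ are \emph{equivalent} if they generate the same law of $(X,Y)$. By weak continuity, this means that $\mu^x=\nu^x$ for all $x$ in the support of $X$. We call $\mu$ \emph{identified} if no other probability measure on $\R^{1+p}$ is equivalent to it. A real random variable is \emph{determinate} if all its moments are finite and no other law on $\R$ shares them. A \emph{weight} is an unbounded nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ such that $u\mapsto\omega(e^u)$ is convex for large $u$. This convexity is a standard regularity condition in the moment problem, see \cite{L97}. It implies that $\omega(r)/\log r$ has a limit in $(0,\infty]$.

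The first theorem requires neither independence nor a joint density.

\begin{thm}\label{T:suff}
Under Assumption \ref{ass:design}, $\mu$ is identified in each of the following cases.
\begin{itemize}
\item[(i)] The density $f_A$ of the absolutely continuous part of the law of $A$ satisfies
\[ \int_\R \frac{\log f_A(a)}{1+a^2}\di a=-\infty. \]
\item[(ii)] $\E|A|^\gamma<\infty$ for some $\gamma>1$, and for each $i$ at least one of the following holds:
\begin{itemize}
\item[(a)] $B^{(i)}$ is determinate;
\item[(b)] $B^{(i)}\geq0$, and $\E e^{\omega(|A|)}<\infty$ for a weight with $\int_1^\infty\omega(r)r^{-3/2}\di r=\infty$.
\end{itemize}
\end{itemize}
\end{thm}

Part (i) is a short argument of Paley--Wiener type. It concerns only the observable law of $Y$ given $X=0$, and covers all nonnegative responses. Part (ii) shows that light tails of the slopes need not be assumed: if they are present, the law of the data implies them. Next we show that for regular tails these conditions are exhaustive.

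\begin{ass}[Regular tails]\label{ass:reg}
The variables $A,B^{(1)},\ldots,B^{(p)}$ are independent with densities $f_A,f_1,\ldots,f_p$. There are weights $\omega_0,\ldots,\omega_p$ such that $f_A(a)\asymp e^{-\omega_0(|a|)}$ on $\R$, and each slope is of one of two types:
\begin{itemize}
\item $f_i(b)\asymp e^{-\omega_i(|b|)}$ for all large $|b|$, in which case we put $\varrho_i=1$;
\item $B^{(i)}\geq0$ and $f_i(b)\asymp e^{-\omega_i(b)}$ for all large $b$, in which case we put $\varrho_i=1/2$.
\end{itemize}
\end{ass}

\begin{thm}\label{T:iff}
Under Assumptions \ref{ass:design} and \ref{ass:reg}, $\mu$ is identified if and only if
\begin{equation}\label{eq:iff}
\lim_{r\to\infty}\frac{\omega_0(r)}{\log r}>2
\qquad\text{and}\qquad
\int_1^\infty\frac{\omega_0(r)+\omega_i(r)}{r^{1+\varrho_i}}\di r=\infty\quad\text{for } i=1,\ldots,p .
\end{equation}
If \eqref{eq:iff} fails, there is an equivalent law $\nu$ with $\nu_B\neq\mu_B$. If the integral converges for a nonnegative slope, then $\nu$ can be chosen so that this slope is negative with positive probability.
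\end{thm}

Normal and Laplace errors identify every slope distribution, and Cauchy errors identify none. Student errors with more than one degree of freedom identify normal and gamma slopes, but not lognormal or Pareto slopes. An error density proportional to $\exp(-|a|^{\theta_0})$ identifies a Weibull slope of shape $\theta_1$ exactly when $\max(\theta_0,\theta_1)\geq1/2$. The integral in \eqref{eq:iff} has a simple meaning. For $p=1$, the conditional density of the slope given $X=1$ and $Y=0$ is proportional to $f_A(-b)f_1(b)$, and the integral is Krein's integral for this density.

\textit{Dependent coefficients.}\quad If $\nu\neq\mu$ is equivalent to $\mu$ and $\mu'\geq c\mu$, then $\mu'+c(\nu-\mu)$ is equivalent to $\mu'$. Hence the criterion \eqref{eq:iff} also applies to every law whose density with respect to a law from Assumption \ref{ass:reg} is bounded away from zero and infinity. For the same reason, no nondegenerate multivariate Student law is identified.

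\textit{Irregular tails.}\quad Some regularity is indispensable in Theorem \ref{T:iff}. By the tightness argument in the proof of Proposition \ref{P:cover}, the laws which have no equivalent law at distance $\geq\epsilon$ form a weakly open set. By Theorem \ref{T:suff}, this set contains all compactly supported laws. So the identified laws are generic in the sense of Baire, although a generic law has no finite moment of any positive order.

\section{The estimator and the confidence set}\label{sec:est}

Let $N(H)$ be the number of design points in an axis-parallel box $H\subseteq\R^p$. For a probability measure $\nu$ on $\R^{1+p}$ put
\[
T_n(\nu)=\max_{H:\,N(H)>0}\ \sup_{y\in\R}\ \frac{1}{\sqrt{N(H)}}\,\Big|\sum_{j:\,X_j\in H}\Big\{\ind(Y_j\leq y)-\nu^{X_j}\big((-\infty,y]\big)\Big\}\Big| .
\]
In the spirit of the minimum distance method of \cite{BM94}, our estimator $\tilde\mu_n$ is a minimizer of $T_n$ over all probability measures. For $\alpha\in(0,1/2)$ the confidence set is
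\[
\cC_n=\Big\{\nu:\ T_n(\nu)\leq 1+\sqrt{\tfrac12\log\big(4n^{2p+1}/\alpha\big)}\Big\}.
\]
The supremum in $y$ is attained at some $Y_l$ or as a left limit there. Hence $T_n(\nu)$ depends on $\nu$ only through the masses of the faces of the arrangement of the hyperplanes $\{(a,b):a+b^\top X_j=Y_l\}$. Its minimization is a linear program, of polynomial size for fixed $p$. No bandwidth, support bound or estimate of the design density is required.

\begin{prop}\label{P:cover}
For every $n$, every $\mu$ and every design, $\Pb_\mu(\mu\in\cC_n\mid X_1,\ldots,X_n)\geq1-\alpha$. If Assumption \ref{ass:design} holds and $\mu$ is identified, then almost surely
\[ d(\tilde\mu_n,\mu)\to0\qquad\text{and}\qquad\sup_{\nu\in\cC_n}d(\nu,\mu)\to0 . \]
\end{prop}

\section{Upper and lower bounds}\label{sec:bounds}

We describe the error tail by a bound $\ell$ on the logarithm of its quantile function.

\begin{ass}[Error tail]\label{ass:ell}
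The function $\ell:[1,\infty)\to[1,\infty)$ is concave and nondecreasing, $\ell(u)\geq\frac12\log u$ for all $u$, and $\lim_{u\to\infty}\ell(u)/u<1$.
\end{ass}

This covers the range from normal tails to tails of order $r^{-\gamma}$ with any $\gamma>1$. The sequence $k_n$ in \eqref{eq:kn} satisfies $c\log\log n\leq k_n\leq\log n$ for large $n$.

\begin{definition}
The class $\cF=\cF(\ell,b_0)$ consists of all laws of $(A,B)$ with $|B|\leq b_0$ almost surely and $\Pb(|A|>e^{\ell(u)})\leq e^{-u}$ for all $u\geq1$.
\end{definition}

The members of $\cF$ need not have a density, and the dependence among the coefficients is arbitrary. We stress that only the true law is assumed to lie in $\cF$. The elements of $\cC_n$ are unrestricted.

\begin{thm}\label{T:up}
Under Assumptions \ref{ass:design} and \ref{ass:ell} there is a constant $C$ such that, for all large $n$ and all $\mu\in\cF$,
\[ \sup_{\nu\in\cC_n}d(\nu_B,\mu_B)\leq C/k_n \]
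on an event of probability at least $1-C/n$. Moreover, $\sup_{\mu\in\cF}\E_\mu\, d(\tilde\mu_{n,B},\mu_B)\leq C/k_n$.
\end{thm}

The next theorem shows that this order is optimal. It holds at each fixed law whose error attains the tail $\ell$, and not merely in the worst case over $\cF$.

\begin{thm}\label{T:low}
Let Assumptions \ref{ass:design} and \ref{ass:ell} hold. Suppose that $\mu$ dominates a measure with density $f(a)\ind(b\in K)$, where $K$ is an axis-parallel cube of positive volume and, for some $C_0\geq1$,
\begin{equation}\label{eq:lowf}
f(a)\geq e^{-C_0u}\qquad\text{whenever } u\geq1 \text{ and } |a|\leq e^{\ell(u)} .
\end{equation}
Then there is $c>0$ with the following property. If $\mathcal D_n$ are confidence sets such that $\Pb_\nu(\nu_B\in\mathcal D_n)\geq1-\alpha$ for all laws $\nu$, then
\[ \liminf_{n\to\infty}\ \Pb_\mu\big(\operatorname{diam}_d\mathcal D_n\geq c/k_n\big)\geq1-2\alpha . \]
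\end{thm}

Every class $\cF$ contains such a law. Take $B$ uniform on a small cube, and let $A$ be independent of $B$ and uniform on $[-e^{\ell(m)},e^{\ell(m)}]$ with probability proportional to $e^{-2m}$, $m\geq1$. For uniform slopes and independent errors from the familiar families, both theorems apply and give these rates.
\begin{center}
\begin{tabular}{lll}
error density proportional to & $\ell(u)$ of order & optimal diameter $1/k_n$\\ \hline
$\exp(-|a|^\theta)$, $0<\theta\leq2$ & $\log u$ & $\log\log n/\log n$\\
$\exp(-\log^\theta(1+|a|))$, $\theta>1$ & $u^{1/\theta}$ & $(\log n)^{-(1-1/\theta)}$\\
$(1+|a|)^{-1-\gamma}$, $\gamma>1$ & $u$ & $1/\log\log n$
\end{tabular}
\end{center}
For $\gamma\leq1$ identification fails, by the Cauchy example in the proof of Theorem \ref{T:iff}. The sharp rates are for bounded slopes. For identified laws with unbounded slopes we prove consistency only.

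\section{Adaptation}\label{sec:adapt}

The procedures of Section \ref{sec:est} use neither $\ell$ nor $b_0$. To measure the cost of this ignorance, we record the rate when $b_0$ is known. It is an analogue, without smoothness assumptions, of the rates in powers of $\log\log n/\log n$ in \cite{GG22}.

\begin{prop}\label{P:known}
Let Assumptions \ref{ass:design} and \ref{ass:ell} hold. Uniformly over $\mu\in\cF$, on an event of probability $1-O(1/n)$, every $\nu\in\cC_n$ which is concentrated on $\{|b|\leq b_0\}$ satisfies $d(\nu_B,\mu_B)\leq C\log\log n/\log n$. Moreover, with the infimum taken over all estimators,
\[ \inf_{\tilde\lambda_n}\ \sup_{\mu\in\cF}\ \E_\mu\, d(\tilde\lambda_n,\mu_B)\asymp\frac{\log\log n}{\log n}. \]
\end{prop}

So for errors of normal or Weibull type, $\cC_n$ is valid over all laws and still attains the minimax rate of estimation over $\cF$. Adaptation of this kind is often impossible for confidence sets, see \cite{L97b}. For polynomial errors the picture is different: a known bound yields the rate $\log\log n/\log n$, whereas without it the optimal diameter is $1/\log\log n$. It does not help to know only that the coefficients are bounded, because the alternatives in the proof of Theorem \ref{T:low} may be conditioned on a large ball.

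\section{Proofs}\label{sec:proofs}

We use two classical facts.
\begin{itemize}
\item[(F1)] If $g\not\equiv0$ is entire of exponential type and bounded on $\R$, then $\int(1+a^2)^{-1}\log|g(a)|\di a>-\infty$, see \cite[Ch.~III]{K88}.
\item[(F2)] Let $\omega$ be a weight and $\E e^{\omega(|Z|)}<\infty$. Then $Z$ is determinate if $\int_1^\infty\omega(r)r^{-2}\di r=\infty$, and also if $Z\geq0$ and $\int_1^\infty\omega(r)r^{-3/2}\di r=\infty$.
\end{itemize}
Fact (F2) is Carleman's criterion, in its Hamburger and Stieltjes versions \cite[Ch.~4]{S17}, written in Ostrowski's integral form \cite[Ch.~IV]{K88}. In the second case it is applied to $(Z+1)/2$; a Stieltjes-determinate law without an atom at zero is determinate on $\R$ \cite[Ch.~8]{S17}.

For $z$ in the open upper half-plane, $\sqrt{z-s}$ and $\sqrt{z^2-s^2}$ denote the roots with positive imaginary part. They are extended continuously to real $z$. We put $\phi(u)=(\sin(2u)/(2u))^2$. This is the characteristic function of a symmetric law on $[-4,4]$, with $0\leq\phi\leq1$ and $\phi(u)\leq1/(4u^2)$. Forming rapidly decaying band-limited functions as products of such factors goes back to Ingham \cite{I34}. The technical lemmas are collected in Section \ref{sec:lemmas}.

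\subsection{Proofs for Section \ref{sec:ident}}

\begin{proof}[Proof of Theorem \ref{T:suff}]
Let $\nu$ be equivalent to $\mu$ and put $\sigma=\nu-\mu$. Then
\begin{equation}\label{eq:cone}
\hat\sigma(t,s)=0\qquad\text{whenever }\max_i|s_i|\leq|t| .
\end{equation}

(i) The choice $x=0$ shows that $A$ has the same law $F$ under $\mu$ and $\nu$. Fix $s$. The function $\hat\sigma(\cdot,s)$ is the Fourier transform of a complex measure on $\R$ whose variation is at most $2F$, and it has compact support by \eqref{eq:cone}. So this measure has a density $g$ which is entire of exponential type and bounded on $\R$, and $|g|\leq2f_A$ almost everywhere. By (F1), $g=0$. Hence $\sigma=0$.

(ii) We first show that the law $\lambda_i$ of $B^{(i)}$ is the same under $\mu$ and $\nu$. Taking $x$ on the $i$-th axis, we may assume for this purpose that $p=1$.

In case (a), H\"older's inequality gives $\E(1+|A|)|B|^k<\infty$ for all $k$. By Lemma \ref{L:mom}, $B$ has the same moments under both laws, and so the same law.

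In case (b), $A$ has all moments, and $B+zA$ has the same law under $\mu$ and $\nu$ for all $z>1$. We exchange the roles of intercept and slope, as in \cite{GG21}. Since $B\geq0$ under $\mu$, Lemma \ref{L:mom} applies. It shows that the conditional moments of $A$, and hence of $B$, given $W=B+2A$ agree almost surely under the two laws. Under $\mu$ we have $0\leq B\leq(|W|+2)\max(|A|,1)$ and $\E[e^{\omega(|A|)}\mid W]<\infty$. By (F2), the conditional law of $B$ given $W$ is almost surely determinate. So the conditional laws agree, and the claim follows.

Now let $p$ be arbitrary and fix $t\neq0$. We show by induction on $i$ that $\hat\sigma(t,\cdot)$ vanishes on $\R^i\times[-|t|,|t|]^{p-i}$. For $i=0$ this is \eqref{eq:cone}. In the step from $i-1$ to $i$, fix all coordinates of $s$ except $s_i$. Then $s_i\mapsto\hat\sigma(t,s)$ vanishes near zero, and it is the Fourier transform of $g\lambda_i$ for some complex function with $|g|\leq2$. In case (a), all moments of $g\lambda_i$ vanish. So the nonnegative measures $(1+\frac12\re g)\lambda_i$ and $(1+\frac12\im g)\lambda_i$ have the moments of $\lambda_i$, and $g=0$. In case (b), the transform is holomorphic in the upper half-plane, continuous up to the boundary and zero on a boundary interval, so it vanishes identically. Thus $\hat\sigma(t,s)=0$ for all $t\neq0$ and all $s$, and $\sigma=0$ by continuity.
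\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iff}]
\emph{Sufficiency.} The first condition in \eqref{eq:iff} gives $\E|A|^\gamma<\infty$ for some $\gamma>1$. If a weight satisfies $\int_1^\infty\omega(r)r^{-1-\varrho_i}\di r=\infty$, then $\omega(r)/\log r\to\infty$, so that $e^{-\omega/2}$ is integrable. Hence, if this integral diverges for $\omega_i$, then (F2) with the weight $\omega_i/2$ gives condition (a) of Theorem \ref{T:suff}. Otherwise it diverges for $\omega_0$. Then part (i) of that theorem applies if $\varrho_i=1$, and condition (b) holds with $\omega=\omega_0/2$ if $\varrho_i=1/2$.

\emph{Necessity of the first condition.} If the limit is at most $2$, convexity gives $\omega_0(r)\leq2\log r+C$ for $r\geq1$. So $\mu$ dominates a positive multiple of the product of the standard Cauchy law and $\mu_B$. We use a classical bivariate Cauchy law, see \cite{F62}. Let $Z_1,Z_2$ be standard Cauchy variables, independent of each other and of $B$, and put $A'=(Z_1+Z_2)/2$ and $B'=(Z_1-Z_2)/(2M)$. Then $A'+xB'$ is standard Cauchy for all $|x|\leq M$. Replacing the product component of $\mu$ by the law of $(A',B^{(1)}+B',B^{(2)},\ldots,B^{(p)})$ gives an equivalent law. Its slope marginal differs from $\mu_B$, as one sees from the characteristic functions near zero.

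\emph{Necessity of the second condition.} Suppose that the integral converges for the index $i$. It suffices to treat the pair $(A,B^{(i)})$, since the other slopes can be appended independently. Write $\varrho=\varrho_i$ and $\omega=\omega_0+\omega_i$. For a large $s\geq1$ put
\[
S=\{|b|\geq s\},\ \ \zeta(z)=\sqrt{z^2-s^2}\quad\text{if }\varrho=1,
\qquad
S=[s,\infty),\ \ \zeta(z)=\sqrt{z-s}\quad\text{if }\varrho=\tfrac12 .
\]
The joint density is at least $c\,e^{-\omega(|a|)-\omega(|b|)}$ on $\R\times S$. Let $r_l=2^{l+1}s$ and $n_l=\lceil\omega(r_{l+1})\rceil+1$ for $l\geq0$, so that $\sum_l n_lr_l^{-\varrho}<\infty$. Define
\[
\tau_j(a)=\prod_{l\geq j}\phi(a/r_l)^{n_l},\qquad \epsilon_j=4\sum_{l\geq j}\frac{n_l}{r_l}.
\]
The functions $\tau_j$ are integrable, positive almost everywhere and nondecreasing in $j$, and $\hat\tau_j$ vanishes outside $[-\epsilon_j,\epsilon_j]$. If $r_l\leq|a|<r_{l+1}$ with $l\geq j$, then $\tau_j(a)\leq e^{-n_l}$. Therefore $\tau_j(a)\leq e^{n_j-\omega(|a|)}$ for all $a$.

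Next let $\psi_l(z)=(1-6\ii\,\zeta(z)r_l^{-\varrho})^{-1}$. On the closed upper half-plane, $|\psi_l|\leq(1+36|\zeta|^2r_l^{-2\varrho})^{-1/2}$. Moreover $\psi_l>0$ on $\R\setminus S$, where $\zeta$ is purely imaginary. For real $|b|\geq r_l$ we have $|\zeta(b)|\geq|b|^\varrho/2$ and hence $|\psi_l(b)|\leq1/3$. Given integers $m_l\geq n_l$ with $\sum_lm_lr_l^{-\varrho}<\infty$, the products
\[
q_j=e^{-2n_j-j}\prod_{l\geq j}\psi_l^{m_l}
\]
converge locally uniformly, are positive on $\R\setminus S$, and decay faster than any power of $|z|$. Arguing as for $\tau_j$, we obtain
\begin{equation}\label{eq:dom}
\tau_j(a)\,|q_j(b)|\leq e^{-j}\,e^{-\omega(|a|)-\omega(|b|)}\qquad\text{for all }(a,b)\in\R^2 .
\end{equation}

If $\varrho=1$, take $m_l=n_l$ and apply Lemma \ref{L:chain} with the single index $j=0$. If $\varrho=1/2$, take all $j\geq0$ and
\[ m_j=\lceil 2n_{j+1}+3+M\epsilon_{j+1}r_{j+1}\rceil . \]
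This choice is admissible, because
\[
\sum_j\epsilon_jr_j^{1/2}=4\sum_l\frac{n_l}{r_l}\sum_{j\leq l}r_j^{1/2}\leq C\sum_ln_lr_l^{-1/2}<\infty .
\]
For $b\notin S$ with $|b|>r_j$ we then have
\[ q_j(b)/q_{j+1}(b)\leq e^{2n_{j+1}+1-m_j}\leq\tfrac13e^{-M\epsilon_{j+1}r_{j+1}}, \]
which is condition \eqref{eq:chain} of the lemma.

In both cases the lemma yields an integrable function $\sigma$ with $\sigma^x=0$ for $|x|\leq M$, which is positive almost everywhere on $\R\times(\R\setminus S)$. By \eqref{eq:dom}, $|\sigma|$ is bounded on $\R\times S$ by a multiple of the joint density. So $\nu=\mu+c\sigma$ is a probability measure for small $c>0$, and it is equivalent to $\mu$. Its slope marginal gives more mass than $\mu_B$ to every interval in $\R\setminus S$. For $\varrho=1/2$ this includes the negative half-line.
\end{proof}

\subsection{Proofs for Sections \ref{sec:est} and \ref{sec:bounds}}

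\begin{proof}[Proof of Proposition \ref{P:cover}]
Condition on the design. Boxes cut out at most $n^{2p}$ nonempty subsets of the design points. For a subset of size $N$, let $G$ be the sum of the corresponding conditional distribution functions, and let $y_m=\inf\{y:G(y)\geq m\}$ for $1\leq m<N$. By monotonicity, the supremum over $y$ of the absolute value of the sum in $T_n(\mu)$ exceeds its maximum over the $y_m$ and their left limits by at most $1$. Hoeffding's inequality therefore gives
\begin{equation}\label{eq:hoeff}
\Pb_\mu\big(T_n(\mu)>1+t\mid X_1,\ldots,X_n\big)\leq4n^{2p+1}e^{-2t^2},
\end{equation}
and the coverage follows.

By \eqref{eq:hoeff}, almost surely $T_n(\mu)\leq\log n$ for all large $n$. Then $\tilde\mu_n$ and all elements of $\cC_n$ also satisfy $T_n\leq\log n$. Let $\nu_n$ be any sequence with $T_n(\nu_n)\leq\log n$. Uniformly in $H$ and $y$,
\[ \Big|\frac1n\sum_{j:\,X_j\in H}(\nu_n-\mu)^{X_j}\big((-\infty,y]\big)\Big|\leq\frac{2\log n}{\sqrt n}. \]
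The intersections of a box with a half-space form a Glivenko--Cantelli class, and $x\mapsto\nu^x((-\infty,y])$ is a mixture of indicators of half-spaces. So the empirical design may be replaced by the law of $X$, with an error that tends to zero almost surely, uniformly in $\nu_n$, $H$ and $y$. Hence the law of $(X,Y)$ under $\nu_n$ converges weakly to its law under $\mu$.

Since $X$ is not concentrated on a hyperplane, there is $c>0$ with $\Pb(|a+b^\top X|>c)\geq c$ for all unit vectors $(a,b)$. This gives $\nu_n(|(a,b)|>r)\leq c^{-1}\Pb_{\nu_n}(|Y|>cr)$, so the sequence $(\nu_n)$ is tight. Every limit point is equivalent to $\mu$, and thus equal to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up}]
After dividing $Y$ by $b_0$ we may assume that $b_0=1$. Here and below we may add a constant to $\ell$, which changes $k_n$ only by a bounded factor.

\emph{Step 1: removing the design.} Partition $[-1,1]^p$ into cubic cells of side $\varsigma=1/\lceil n^{1/(p+2)}\rceil$. By Chernoff's bound and \eqref{eq:hoeff}, there is an event $\Omega_n$ of probability $1-O(1/n)$ on which $T_n(\mu)\leq\log n$ and every cell contains at least $c\varsigma^{-2}$ design points. We work on $\Omega_n$ and fix any $\nu$ with $T_n(\nu)\leq\log n$. It suffices to prove that $d(\nu_B,\mu_B)\leq C/k_n$.

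Let $K\subseteq[-1,1]^p$ be a cube. Let $\pi$ be the measure which, for every cell $H\subseteq K$, gives mass $\vol(H)/N(H)$ to each design point in $H$. For every interval $I$ we have $|\int(\nu-\mu)^x(I)\di\pi(x)|\leq C\varsigma\log n$. A hyperplane meets $O(\varsigma^{1-p})$ cells. So $\pi$ and Lebesgue measure on $K$ differ by $O(\varsigma)$ on each set $\{x:a+b^\top x\in I\}$, uniformly in $(a,b)$ and $I$. Integration over $(a,b)$ gives, for large $n$,
\begin{equation}\label{eq:disc}
\Big|\int_K(\nu-\mu)^x(I)\di x\Big|\leq\delta_n:=n^{-1/(p+3)} .
\end{equation}

\emph{Step 2: reduction to one regressor.} Fix a unit vector $v\in\R^p$, and let $\xi$ be uniform on $[-\frac12,\frac12]^p$ and independent of $(a,b)$. Until the end of Step 4 we replace $\mu$ and $\nu$ by the corresponding laws of $(a+\xi^\top b,\ v^\top b)$ on $\R^2$. Put $\Box(r)=\{(a,b):|a|+|b|\leq r\}$. The new $\mu$ is concentrated on $\{|b|\leq1\}$ and, after a constant has been added to $\ell$, it satisfies $\mu(\Box(e^{\ell(u)})^c)\leq e^{-u}$.

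For an integer $k$, chosen below, let $h=1/(8k)$. Let $V_j$ be the sum of $2j$ independent uniform variables on $[-h/2,h/2]$. For a finite signed measure $\sigma$ on $\R^2$ and $0\leq j\leq k$ define
\begin{equation}\label{eq:Dj}
\sigma^{x,j}=\E\,\sigma^{x+V_j},\qquad
D_j(\sigma)=\sup\big\{|\sigma^{x,j}(I)|:\ |x|\leq\tfrac12-2jh,\ I\text{ an interval}\big\}.
\end{equation}
By \eqref{eq:disc}, $D_0(\nu-\mu)\leq\delta_n$.

\emph{Step 3: recovering moments.} Choose $\theta<1$ with $\ell(u)\leq\theta u$ for large $u$, and put $C_2=4/(1-\theta)^2$. Start from $E_0=\R^2$ and $L_0=\log(1/\delta_n)$. Suppose that $j<k$, that $L_j\geq C_2k$, and that
\begin{equation}\label{eq:ind}
D_j\big(b^{2j}\nu|_{E_j}-b^{2j}\mu\big)\leq e^{-L_j}.
\end{equation}
Put $u_j=\max\{L_j-2\ell(L_j),\ (1-\theta)L_j/2\}$. For large $k$, either choice satisfies $u_j+\ell(u_j)+\ell(L_j)\leq L_j$. Apply Lemma \ref{L:step} to the two measures in \eqref{eq:ind}, with
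\[ \delta=e^{-L_j},\qquad\delta'=e^{-u_j},\qquad R=e^{\ell(L_j)},\qquad r=e^{\ell(u_j)} . \]
As $rR\delta\leq\delta'$, we obtain \eqref{eq:ind} for the index $j+1$, with $E_{j+1}=E_j\cap\Box(7r/h)$ and $L_{j+1}=u_j-\log(Ck^4)$. Since $r\delta'\leq e^{-(1-\theta)u_j}\leq e^{-2k}$, the lemma also gives, for large $k$,
\begin{equation}\label{eq:moms}
\int_{E_j\setminus E_{j+1}}b^{2j}\di\nu\leq e^{-k},\qquad
\Big|\int_{E_{j+1}}b^m\di\nu-\int b^m\di\mu\Big|\leq e^{-k},\quad m\in\{2j,2j+1\}.
\end{equation}

We have $L_{j+1}\geq(1-\theta)L_j/4$, and so $\ell(L_{j+1})\geq c\,\ell(L_j)$ by concavity. Also $L_j-L_{j+1}\leq C\ell(L_j)$, because $\ell(L_j)\geq\frac12\log k$. Hence the concave function $\Lambda(L)=\int_1^L\di u/\ell(u)$ satisfies
\[ \Lambda(L_j)-\Lambda(L_{j+1})\leq C_1 \qquad\text{and}\qquad \Lambda(L_0)\geq c_1k_n, \]
with constants $c_1,C_1$ which do not depend on $j$, $k$ or $n$. Now choose $k=\lfloor c_1k_n/(C_1+C_2)\rfloor$, which tends to infinity. By induction,
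\[ L_j\geq\Lambda(L_j)\geq c_1k_n-C_1j\geq C_2k\qquad\text{for all }j\leq k . \]
So \eqref{eq:moms} holds for all $j<k$, and \eqref{eq:ind} for $j=k$ gives $\int_{E_k}b^{2k}\di\nu\leq2$.

\emph{Step 4: characteristic functions.} Under $\nu$, replace $e^{\ii sb}$ by its Taylor polynomial of degree $2j-1$ on $E_j\setminus E_{j+1}$ (by zero if $j=0$), and by that of degree $2k-1$ on $E_k$. The remainders are at most $|sb|^{2j}/(2j)!$ and $|sb|^{2k}/(2k)!$. The terms of degrees $2j$ and $2j+1$ are then integrated exactly over $E_{j+1}$. Under $\mu$, expand to degree $2k-1$ everywhere. By \eqref{eq:moms},
\[
|\hat\nu(0,s)-\hat\mu(0,s)|\leq2e^{|s|-k}+\frac{3|s|^{2k}}{(2k)!}\leq5e^{-k/2}\qquad\text{for }|s|\leq k/2 .
\]

This bound holds for every direction $v$. So the characteristic functions of the original slope marginals differ by at most $5e^{-k/2}$ on the ball of radius $k/2$. Lemma \ref{L:smooth} gives $d(\nu_B,\mu_B)\leq C/k\leq C/k_n$.
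\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
We construct laws $\nu_n$ with $d(\nu_{n,B},\mu_B)\geq c/k_n$ such that the laws of $(X,Y)$ under $\nu_n$ and $\mu$ are at total variation distance $O(n^{-2})$. Then the laws of the samples are at distance $O(1/n)$. Under $\mu$, the set $\mathcal D_n$ therefore contains both slope marginals with probability at least $1-2\alpha-o(1)$, which proves the theorem.

We may assume that $p=1$, since the perturbation below can be multiplied by the indicator of the remaining edges of $K$. We may also assume that $K=S:=[-2,2]$. Indeed, an affine change of the slope corresponds to an invertible transformation of the data, and it only changes $M$ and the constants.

\emph{Step 1: the chain.} Let $n$ be large, write $k=k_n$ and $L_j=2^jk$, and let $J\geq1$ be the least index with $L_J\geq2\log n$. Put
\[
Q_0=2,\quad r_0=0,\qquad Q_j=e^{\ell(L_j)},\quad r_j=Q_j^{1/2}\quad(j\geq1),\qquad n_j=\lceil3C_0L_j\rceil .
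\]
Note that $Q_j\leq e^{L_j}$. Since $\ell$ is nondecreasing,
\begin{equation}\label{eq:sumk}
\sum_{j=1}^J\frac{L_j}{\ell(L_j)}\leq2\int_1^{4\log n}\frac{\di u}{\ell(u)}\leq Ck .
\end{equation}
Define
\[
\tau_j^*(a)=\prod_{l=j}^J\phi(2a/Q_l)^{n_l},\qquad\tau_j=\ind_{[-1,1]}*\tau_j^*,\qquad\epsilon_j=8\sum_{l=j}^J\frac{n_l}{Q_l}.
\]
The $\tau_j$ are nondecreasing in $j$, and $\hat\tau_j$ vanishes outside $[-\epsilon_j,\epsilon_j]$. From \eqref{eq:sumk} and $\ell(L_l)\leq2Q_l^{1/2}$ for $l\geq1$, we get $\epsilon_0\leq Ck$ and $\epsilon_jr_j\leq Ck$.

Put $c_0=1/\int\tau_0^*$, and $c_j=e^{-2C_0L_j}$ for $j\geq1$. The function $\tau_0^*$ is the characteristic function of a symmetric law on $[-\epsilon_0,\epsilon_0]$. So it exceeds $1/2$ on $[-1/\epsilon_0,1/\epsilon_0]$, and $c_0\leq Ck$.

Let $w(z)=z-\sqrt{z^2-1}$ be the inverse Joukowski map. It satisfies $|w(z)|\leq\min(1,1/|z|)$, it is real and nonzero on $\R\setminus[-1,1]$, and $w(b)=e^{-\ii\arccos b}$ on $[-1,1]$. Put $q_j=c_jw^{d_j}$, where $d_J=2$ and $d_j-d_{j+1}$ is the least even integer which is at least $C_3L_j/\log\max(2,r_j)$. For $b\notin S$ with $|b|>r_j$ we have $w(b)^{d_j-d_{j+1}}\leq e^{-C_3L_j}$. On the other hand,
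\[ \log(3c_j/c_{j+1})+M\epsilon_{j+1}r_{j+1}\leq CL_j . \]
So \eqref{eq:chain} holds if the constant $C_3\geq1$ is large enough. By \eqref{eq:sumk} and $\ell(L_j)\leq L_j$, we have $k\leq d_0\leq Ck$. Let $\sigma$ be the function provided by Lemma \ref{L:chain}.

\emph{Step 2: the negative part.} If $l\geq j$ and $|a|\geq Q_l$, then $\tau_j(a)\leq2e^{-3C_0L_l}$. By \eqref{eq:lowf}, $f(a)\geq e^{-2C_0L_l}$ for $|a|\leq Q_{l+1}$. Hence $\tau_j(a)\leq2e^{-k}f(a)$ for $Q_j\leq|a|\leq Q_J$. For $|a|\leq Q_j$ we have $c_j\tau_j(a)\leq2e^{-C_0L_j}f(a)$ if $j\geq1$, and $c_0\tau_0(a)\leq1\leq e^{C_0}f(a)$ if $j=0$. Summation over $j$ gives
\[ |\sigma(a,b)|\leq C_4f(a)\qquad\text{for }|a|\leq Q_J,\ b\in S . \]
The integral of $|\sigma|$ over $\{|a|>Q_J,\ b\in S\}$ is at most $CkQ_Je^{-n_J}=O(n^{-2})$. For $b\notin S$, Lemma \ref{L:chain} shows that $\sigma\geq0$ if $|b|\leq r_J$, and that $|\sigma|\leq\frac32\tau_Jq_J$ otherwise. The last function has integral at most $Cc_JQ_J=O(n^{-2})$.

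Thus the signed measure $\mu+\sigma/C_4$ has the same projections as $\mu$ for all $|x|\leq M$, and its negative part has mass $O(n^{-2})$. Let $\nu_n$ be its normalized positive part. The claim about the total variation distance follows.

\emph{Step 3: separation.} The terms with $j\geq1$ contribute at most $C\sum_{j\geq1}c_jQ_j\leq Ce^{-k}$ to the $L^1$-norm of the slope marginal $\sigma_B$. On $[-\frac12,\frac12]$, the term with $j=0$ contributes the density $2\cos\vartheta(b)$, where
\[ \vartheta(b)=M\epsilon_0b-d_0\arccos b,\qquad k\leq\vartheta'(b)\leq Ck . \]
For a small constant $c$, the function
\begin{equation}\label{eq:test}
g(b)=c\,k^{-1}\big(\tfrac12-|b|\big)_+\cos\vartheta(b)
\end{equation}
is $1$-Lipschitz and bounded by $1$. Since $\cos^2\vartheta\geq1/2$ on a fixed proportion of $[-\frac14,\frac14]$, we have $\int g\cos\vartheta\geq c'/k$ for some $c'>0$. Hence $d(\nu_{n,B},\mu_B)\geq c/k$ for large $n$.
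\end{proof}

\subsection{Proofs for Section \ref{sec:adapt}}

\begin{proof}[Proof of Proposition \ref{P:known}]
Again let $b_0=1$. Let $\nu$ be concentrated on $\{|b|\leq1\}$ with $T_n(\nu)\leq\log n$. This includes a minimizer of $T_n$ under this constraint, which serves as the estimator. On $\Omega_n$, apply Steps 1 and 2 of the proof of Theorem \ref{T:up}, and put $\sigma=\nu-\mu$.

We have $D_0(\sigma)\leq\delta_n$ and $\mu(\Box(r)^c)\leq C/r$. Truncation at $|y|=\delta_n^{-1/2}$ and integration by parts give $|\hat\sigma(t,tx)|\leq C\delta_n^{1/2}$ for $0<t\leq1$ and $|x|\leq1/2$. Moreover $\nu(|a|>r)\leq C/r+2\delta_n$, so that
\[ |\hat\sigma(t,s)-\hat\sigma(0,s)|\leq C(t^{1/2}+\delta_n)\qquad\text{for all }s . \]
Let $m=\lfloor c\log n/\log\log n\rfloor$ and $t=m^{-2p-2}$. All derivatives of $\hat\sigma(t,\cdot)$ are bounded by $2$. Lagrange interpolation at $2m$ equidistant points in $[-t/2,t/2]$ therefore yields
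\[
|\hat\sigma(t,s)|\leq Cm\,\delta_n^{1/2}\,(m^2/t)^{2m}+4\,\frac{(m/2)^{2m}}{(2m)!}\qquad\text{for }|s|\leq m/4 .
\]
For small $c$ it follows that $|\hat\sigma(0,s)|\leq Cm^{-p-1}$ on this range, in every direction $v$. Lemma \ref{L:smooth} gives the upper bounds.

The lower bound uses standard moment matching, see \cite{WY20}. Let $\tau$ be the $N(0,1/2)$ density and $g_m(b)=\sin((m+1)\arccos b)$ on $[-1,1]$. The function $g_m$ is orthogonal to all polynomials of degree less than $m$. Let $A$ have the density $\tau$, let $B^{(1)}/b_0$ be independent of $A$ with the density $(1\pm g_m)/2$, and set the other slopes to zero. Both laws lie in $\cF$, because $\ell(u)\geq\frac12\log u$. By Taylor's formula, their conditional densities of $Y$ differ in $L^1$ by at most $C^m\|\tau^{(m)}\|_1/m!\leq C^m/\sqrt{m!}$. This is at most $n^{-2}$ for $m=\lceil C\log n/\log\log n\rceil$. A test function as in \eqref{eq:test} shows that the slope laws are at distance at least $c/m$. Le Cam's two-point method completes the proof.
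\end{proof}

\subsection{Technical lemmas}\label{sec:lemmas}

The first lemma extends to all orders, and to competitors without moment conditions, the familiar identification of the mean slope given $(X,Y)$, see \cite{HM07}. We write $a_-=\max(-a,0)$.

\begin{lem}\label{L:mom}
Let $\mu,\nu$ be finite measures on $\R^2$ with $\mu^x=\nu^x$ for all $x$ in an open interval $I$. Suppose that $\int(1+a_-)|b|^k\di\mu<\infty$ for all $k\geq0$. Then $\int|b|^k\di\nu<\infty$ and $(b^k\nu)^x=(b^k\mu)^x$ for all $k\geq0$ and $x\in I$.
\end{lem}

\begin{proof}
Let $\psi\geq0$ be continuous with compact support, and put $\Phi(y)=\int(u-y)_+\psi(u)\di u$. Then $\Phi''=\psi$ and $0\leq\Phi(y)\leq C(1+y_-)$. For $x\in I$, the integrals of $\Phi(a+xb)$ with respect to $\mu$ and $\nu$ are thus finite and equal. Taking a second difference in $x$ with step $h$ shows that the nonnegative function
\[ b^2\int_{-1}^1\psi\big(a+(x+hu)b\big)(1-|u|)\di u \]
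has the same integral under both measures. Letting $\psi\uparrow1$ gives $\int b^2\di\nu=\int b^2\di\mu<\infty$. For fixed $\psi$ we can now let $h\to0$ by dominated convergence, and we obtain $(b^2\nu)^x=(b^2\mu)^x$. Differentiating $\hat\nu(t,tx)=\hat\mu(t,tx)$ in $x$ gives $(b\nu)^x=(b\mu)^x$. The measures $b^2\mu$ and $b^2\nu$ satisfy the hypotheses again, and induction completes the proof.
\end{proof}

Signed measures whose Fourier transform vanishes on a cone are the usual source of counterexamples, see \cite{BMR97}. The point of the next lemma is to control their sign where $\mu$ may have no mass.

\begin{lem}\label{L:chain}
Let $S\subseteq\R$ be closed, and let $j$ range over $\{0,\ldots,J\}$ or over all nonnegative integers. Let $0\leq r_0\leq r_1\leq\ldots$, and let $0\leq\tau_0\leq\tau_1\leq\ldots$ be integrable functions such that $\hat\tau_j$ vanishes outside $[-\epsilon_j,\epsilon_j]$. Let $q_j$ be holomorphic in the upper half-plane, continuous on its closure, $O(|z|^{-2})$ at infinity and positive on $\R\setminus S$. Suppose that $\sum_j\|\tau_j\|_1\|q_j\|_1<\infty$ and that, for consecutive indices,
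\begin{equation}\label{eq:chain}
q_j(b)\leq\tfrac13\,e^{-M\epsilon_{j+1}r_{j+1}}\,q_{j+1}(b)\qquad\text{if }b\notin S\text{ and }|b|>r_j .
\end{equation}
Then the function
\[
\sigma(a,b)=\sum_j\tau_j(a)\,\re\Big\{q_j(b)\exp\Big(\ii M\epsilon_j\sqrt{b^2-r_j^2}\Big)\Big\}
\]
satisfies $\sigma^x=0$ for $|x|\leq M$. Let $b\notin S$. If $m$ is the least index with $|b|\leq r_m$, then
\[ \sigma(a,b)\geq\tfrac12e^{-M\epsilon_mr_m}\tau_m(a)q_m(b). \]
If the chain is finite and $|b|>r_J$, then $|\sigma(a,b)|\leq\frac32\tau_J(a)q_J(b)$.
\end{lem}

\begin{proof}
In the upper half-plane,
\[ 2\big(\im\sqrt{z^2-r^2}\big)^2=|z^2-r^2|-\re z^2+r^2\geq|z|^2-\re z^2=2(\im z)^2 . \]
So $G_j(z)=\exp(\ii M\epsilon_j\sqrt{z^2-r_j^2})$ satisfies $|G_j(z)|\leq e^{-M\epsilon_j\im z}$. By Cauchy's theorem, $\int q_j(b)G_j(b)e^{\ii sb}\di b=0$ for $s\geq-M\epsilon_j$. Hence the Fourier transform of $\re(q_jG_j)$ vanishes on $[-M\epsilon_j,M\epsilon_j]$. For $|x|\leq M$, either $\hat\tau_j(t)=0$ or $tx$ lies in this interval. This proves that $\hat\sigma(t,tx)=0$ for all $t$.

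On $[-r_j,r_j]$ the function $G_j$ is real, with values in $[e^{-M\epsilon_jr_j},1]$. Thus for $b\notin S$ the terms with $j\geq m$ are nonnegative, and the $m$-th term is at least $P=e^{-M\epsilon_mr_m}\tau_m(a)q_m(b)$. By \eqref{eq:chain}, a term with $j<m$ is at most $3^{j-m}P$ in absolute value, and these bounds add up to at most $P/2$. The last assertion follows from the same geometric series.
\end{proof}

The next lemma is the quantitative counterpart of Lemma \ref{L:mom}. It uses the notation \eqref{eq:Dj}.

\begin{lem}\label{L:step}
Let $0\leq j<k$, and let $\mu,\nu$ be finite measures on $\R^2$, with $\mu$ concentrated on $\{|b|\leq1\}$. Suppose that, for some $\delta\leq\delta'$ and $1\leq r\leq R$,
\[ D_j(\nu-\mu)\leq\delta,\qquad\mu(\Box(R)^c)\leq\delta,\qquad\mu(\Box(r)^c)\leq\delta' . \]
Put $E=\Box(7r/h)$. Then, with an absolute constant $C$,
\begin{itemize}
\item[(1)] $\nu(E^c)\leq6\delta'$;
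\item[(2)] $|\int_Eb^m\di\nu-\int b^m\di\mu|\leq Cr\delta'/h^2$ for $m=0,1$;
\item[(3)] $D_{j+1}(b^2\nu|_E-b^2\mu)\leq C(\delta'+rR\delta/h^4)$.
\end{itemize}
\end{lem}

\begin{proof}
All regressor values which occur below lie in $[-1,1]$. So the projection of a point in $\Box(\rho)$ lies in $[-\rho,\rho]$.

(1) If $|a+ub|\leq r$ and $|a+(u+h)b|\leq r$, then $|b|\leq2r/h$ and $(a,b)\in E$. Hence
\[ \nu(E^c)\leq\nu^{0,j}(|y|>r)+\nu^{h,j}(|y|>r)\leq2(\delta'+2\delta)\leq6\delta' . \]

(2) By (1), $\sigma=(\nu-\mu)|_E$ satisfies $D_j(\sigma)\leq8\delta'$. This settles $m=0$. Integration by parts gives $|\int y\di\sigma^{x,j}(y)|\leq112\,r\delta'/h$ for $x=0$ and $x=h$. The difference of these two integrals is $h\int b\di\sigma$, which settles $m=1$.

(3) Let $E'=\Box(7R/h)\supseteq E$ and $\sigma'=(\nu-\mu)|_{E'}$. The argument above, with $(R,\delta)$ in place of $(r,\delta')$, gives $D_j(\sigma')\leq8\delta$. For an interval $I$ of finite length $|I|$, let $\Phi''=\ind_I$ with $\Phi(0)=0$ and $|\Phi'|\leq|I|$. Integration by parts gives $|\int\Phi\di(\sigma')^{x,j}|\leq112\,R\delta|I|/h$ for $|x|\leq\frac12-2jh$. Further,
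\[ \Phi(y+hb)-2\Phi(y)+\Phi(y-hb)=h^2b^2\,\Pb(y+V_1b\in I). \]
With $\bar\nu=b^2\nu|_{E'}$, $\bar\mu=b^2\mu|_{E'}$ and $\eta=448\,R\delta/h^3$, we conclude that
\begin{equation}\label{eq:dens}
\big|(\bar\nu-\bar\mu)^{x,j+1}(I)\big|\leq\eta|I|\qquad\text{for }|x|\leq\tfrac12-(2j+1)h .
\end{equation}

Split $\bar\nu=\nu_1+\nu_2$ with $\nu_1=b^2\nu|_E$, and let $|x|\leq\frac12-(2j+2)h$. We first show that $\nu_2$ contributes little to the interval $[-r,r]$. Write $x+V_{j+1}=z+U$, where $U$ is the last uniform summand, and condition on $z$. Let $(a,b)\notin E$ be such that $\Pb(|a+(z+U)b|\leq r)>0$. Then $|a|\leq r+|b|$, which forces $h|b|>3r$. Also $|a+zb|\leq r+h|b|/2$. So the interval of length $3h|b|$ centered at $a+zb$ contains $[-2r,2r]$. This interval is the union of the ranges of the three uniform variables $a+(z+lh+U)b$, $l=-1,0,1$. Therefore
\[
\Pb\big(|a+(z+U)b|\leq r\big)\leq\frac{2r}{h|b|}=\sum_{l=-1}^1\Pb\big(r<|a+(z+lh+U)b|\leq2r\big).
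\]
Integrating over $z$ and $(a,b)$, and using \eqref{eq:dens} and $\bar\mu\leq\mu$, we obtain
\begin{equation}\label{eq:junk}
\nu_2^{x,j+1}([-r,r])\leq\sum_{l=-1}^1\bar\nu^{x+lh,j+1}(r<|y|\leq2r)\leq3(\delta'+2r\eta).
\end{equation}

Now let $I$ be any interval. The projections of $\nu_1$ are supported in $[-7r/h,7r/h]$, so \eqref{eq:dens} gives
\[ \nu_1^{x,j+1}(I)\leq(b^2\mu)^{x,j+1}(I)+14r\eta/h . \]
In the other direction, put $I_r=I\cap[-r,r]$. By \eqref{eq:dens} and \eqref{eq:junk},
\[
\nu_1^{x,j+1}(I)\geq\bar\mu^{x,j+1}(I_r)-2r\eta-3(\delta'+2r\eta)\geq(b^2\mu)^{x,j+1}(I)-4\delta'-8r\eta .
\]
These two inequalities prove (3).
\end{proof}

We close with a standard smoothing inequality.

\begin{lem}\label{L:smooth}
Let $\lambda,\lambda'$ be probability measures on $\R^p$, with $\lambda$ concentrated on the unit ball. Then, for $T\geq1$,
\[ d(\lambda',\lambda)\leq C\Big(T^{-1}+T^p\sup_{|s|\leq T}\big|\hat\lambda'(s)-\hat\lambda(s)\big|\Big), \]
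where $C$ depends only on $p$.
\end{lem}

\begin{proof}
Fix a probability density $\kappa$ with a finite first moment whose Fourier transform is supported in the unit ball, and put $\kappa_T=T^p\kappa(T\,\cdot)$. Let $g$ be $2$-Lipschitz, bounded by $1$ and supported in the ball of radius $2$. Then $\|g-g*\kappa_T\|_\infty\leq C/T$, and Fourier inversion bounds $|\int g*\kappa_T\di(\lambda'-\lambda)|$ by the second term in the claim. Applied to $\chi(b)=\min\{1,(2-|b|)_+\}$, this shows that $\int(1-\chi)\di\lambda'$ obeys the asserted bound. For a general test function $g$, write $g=g\chi+g(1-\chi)$.
\end{proof}

\end{document}
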